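\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\TeV}{\,{\rm TeV}}
\begin{document}

\begin{center}
{\Large\bf WIMP dark matter at a high parity breaking scale\\[4pt]
in the mirror solution to the strong CP problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Parity solves the strong CP problem if the Standard Model is accompanied by a
mirror electroweak sector. Kawamura, Okawa, Omura and Tang showed that one of
two scalars through which the mirror fermions decay can be thermal dark matter.
Their viable region needs a parity breaking scale $v_R\lesssim4\times10^8$\,GeV
and a mirror fermion within 1--10\,\% of the dark matter mass. We remove both
restrictions by adding a third scalar and gauging the parity-odd $U(1)$ weakly.
The dark matter is stabilized by a remnant gauge symmetry, its elastic
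scattering on nuclei is negligible, and its relic density is independent of
$v_R$. We give explicit parameters for every $v_R$ from $10^9$ to
$10^{11}$\,GeV, that is, for mirror up quark masses of 4--400\,TeV. No flavor
alignment is needed, and mirror loops do not destabilize the dark matter mass.
The upper end is the scale at which generic Planck-suppressed operators spoil
the parity solution itself. Parity fixes the kinetic mixing of the light gauge
boson to $\varepsilon\simeq2.3\,m_{A'}/v_X$, and the relic density bounds its
breaking scale $v_X$ by about 2\,TeV in the untuned, nonresonant region. The
model therefore predicts a visibly decaying sub-GeV dark photon. We also find
that Dirac neutrinos give $\Delta N_{\rm eff}\lesssim0.09$ rather than $0.14$.
\end{abstract}

\section{Introduction}

Despite its agreement with collider data, the Standard Model (SM) contains no
candidate for dark matter (DM). It also leaves unexplained why the physical
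coefficient of
\begin{equation}
 \bar\theta\,\frac{g_s^2}{32\pi^2}\,G^a_{\mu\nu}\tilde G^{a\mu\nu}
\end{equation}
satisfies $|\bar\theta|\lesssim10^{-10}$~\cite{nEDM}, although the weak
interaction violates both P and CP. This strong CP problem can be solved by an
axion~\cite{PQ} or by restoring parity at high energy~\cite{BM,BCS}. In the
mirror version of the parity solution, each SM fermion has a partner of opposite
chirality, charged under color and under a second electroweak group
$SU(2)_R\times U(1)_R$. That group is broken at a scale $v_R$.

Kawamura, Okawa, Omura and Tang (KOOT) connected the two problems~\cite{KOOT}.
The lightest mirror quark and lepton are stable unless portal fields are added.
With two portal scalars, one scalar is stabilized by the gauge symmetry and can
be a weakly interacting massive particle (WIMP). It annihilates by mirror
fermion exchange, so the mirror fermions must be light. KOOT found
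\begin{equation}
 0.6\TeV\lesssim m_{u'}\lesssim3\TeV,\qquad v_R\lesssim4\times10^8\GeV ,
 \label{eq:old}
\end{equation}
with a splitting of 1--10\,\% between the DM and the mirror up quark or
electron. The portal couplings are aligned with one flavor, and the DM mass is
treated as a free parameter far below $v_R$. Direct searches strongly constrain
fermion portals of this type~\cite{KOO} and have since improved~\cite{LZ}.

Other DM candidates in parity solutions have been studied. Stable mirror
fermions and mirror neutrinos are discussed in Refs.~\cite{DHH,RT,Bonnefoy}.
Electroweak multiplets can be thermal DM at large $v_R$ if a $Z_2$ symmetry is
imposed~\cite{BH}. Most recently, a bi-triplet fermion was shown to be an
accidentally stable WIMP, provided that $v_R\lesssim150$\,TeV~\cite{BHW}. In
both Ref.~\cite{KOOT} and Ref.~\cite{BHW}, where no stabilizing symmetry is
imposed, the relic density puts an upper limit on $v_R$.

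We show here that the portal scalar can be a gauge-stabilized thermal WIMP with
no such limit. We keep the gauge group and the fermions of KOOT and make two
changes. First, we add the portal for the down-type quarks. It lets every
charged mirror fermion decay before freeze-out, and it turns the DM into a real
scalar. Second, we use the fact that parity leaves one of the two Abelian gauge
couplings free. When this coupling is small, the scalars are shielded from the
scale $v_R$, and the DM annihilates into the longitudinal mode of a light gauge
boson. We obtain a viable WIMP, with neither mirror coannihilation nor flavor
alignment, for every
\begin{equation}
 10^9\GeV\le v_R\le10^{11}\GeV .
 \label{eq:new}
\end{equation}
In this range mirror loops shift the scalar masses by less than their physical
values. The upper end is 250 times that of Eq.~(\ref{eq:old}). It is also where
generic Planck-suppressed operators start to violate the bound on $\bar\theta$.

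Several ingredients are known. Annihilation into light mediators is the secluded
WIMP mechanism~\cite{PRV}, and a mass splitting is a standard way to forbid
vector-mediated scattering~\cite{TSW}. Our two lightest scalars realize the local
$Z_2$ model of Baek, Ko and Park~\cite{BKP}, who also noted the annihilation into
longitudinal gauge bosons. The protection of a weakly coupled sector from a high
scale is explained in Ref.~\cite{Foot}. The couplings of the massive mirror
photon were studied, without running, in Ref.~\cite{RT}. What is new is that the
mirror portals can form such a sector consistently over the whole range
(\ref{eq:new}), and that parity and the relic density then predict the mixing of
the light gauge boson in terms of its mass.

Section~\ref{sec:model} defines the model and derives its spectrum, couplings
and radiative stability. Section~\ref{sec:cp} treats $\bar\theta$. The DM,
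flavor and collider physics follow in Sec.~\ref{sec:pheno}, the neutrinos in
Sec.~\ref{sec:nu}, and the conclusions in Sec.~\ref{sec:summary}. Two appendices
contain the renormalization group (RG) equations and the thermalization rate.
All results are obtained analytically.

\section{The parity-symmetric model with three portals}
\label{sec:model}

The gauge group is
$SU(3)_c\times SU(2)_L\times U(1)_L\times SU(2)_R\times U(1)_R$. The SM fields
$Q_L,u_R,d_R,l_L,e_R,H_L$ have their usual charges under
$SU(3)_c\times SU(2)_L\times U(1)_L$. Their parity images
$Q'_R,u'_L,d'_L,l'_R,e'_L,H_R$ have the same charges under
$SU(3)_c\times SU(2)_R\times U(1)_R$, and the same Yukawa matrices $Y_{u,d,e}$.
We take over the Higgs potential of Ref.~\cite{KOOT}, including its soft parity
breaking term. It gives vacuum expectation values (VEVs) $v_{L,R}/\sqrt2$, with
$v_L=246\GeV\ll v_R$.

The mirror masses are the running SM Yukawa couplings times $v_R/\sqrt2$.
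Rounded values, which suffice for our purposes, are
\begin{align}
 (m_{e'},m_{\mu'},m_{\tau'})/v_R&\simeq(2\times10^{-6},\,4\times10^{-4},\,7\times10^{-3}),\nonumber\\
 (m_{u'},m_{c'},m_{t'})/v_R&\simeq(4\times10^{-6},\,2\times10^{-3},\,0.4),\label{eq:masses}\\
 (m_{d'},m_{s'},m_{b'})/v_R&\simeq(9\times10^{-6},\,2\times10^{-4},\,7\times10^{-3}).\nonumber
\end{align}
The heavy gauge boson masses are $M\equiv m_{W_R}\simeq0.3\,v_R$ and
$m_{Z_R}\simeq0.44\,v_R$.

\subsection{Stability of the mirror particles and the dark matter candidate}

\begin{table}[t]
\centering
\begin{tabular}{cccc}
\hline\hline
Field & $U(1)_L$ charge $Q_\alpha$ & $U(1)_R$ charge & $Z_2^R$\\ \hline
$X_b$ & $2/3$ & $-2/3$ & $+$\\
$X_d$ & $-1/3$ & $1/3$ & $-$\\
$X_l$ & $-1$ & $1$ & $-$\\ \hline\hline
\end{tabular}
\caption{The portal scalars. They are singlets of the non-Abelian groups, and
parity acts as $X_\alpha\leftrightarrow X_\alpha^\dagger$.}
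\label{tab:X}
\end{table}

A neutral singlet scalar can connect a charged mirror fermion to an SM fermion
at the renormalizable level only through $\overline{f_R}f'_L$. The three
bilinears with $f=u,d,e$ have different $U(1)_L$ charges. Two-body decays of all
three species therefore require the three scalars of Table~\ref{tab:X}:
\begin{equation}
 -{\cal L}_Y=\lambda_u^{ij}X_b\,\overline{u^i_R}u'^j_L
 +\lambda_d^{ij}X_d\,\overline{d^i_R}d'^j_L
 +\lambda_e^{ij}X_l\,\overline{e^i_R}e'^j_L+{\rm h.c.}
 \label{eq:yuk}
\end{equation}
Parity makes the matrices $\lambda_f$ Hermitian.

KOOT use $X_b$ and $X_l$, and mention the charge of $X_d$ as an alternative to
that of $X_b$. Without $X_d$, the mirror down quark decays only through $W_R$,
at a rate
\begin{equation}
 \Gamma_{d'}\lesssim\frac{m_{d'}^5}{384\pi^3v_R^4}\lesssim10^{-29}\,v_R .
\end{equation}
In the range (\ref{eq:new}) this is far below the Hubble rate at WIMP
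freeze-out, which is about $10^{-15}$\,GeV. Each surviving $d'$ would add a DM
particle after freeze-out. The coupling $\lambda_d$ removes this source.

We let $X_b$ alone among the portals acquire a VEV. The unbroken electric charge
is then $\tau_L+Q_L+\tau_R+Q_R$, where $\tau_{L,R}$ are the third isospin
components and $Q_{L,R}$ are the $U(1)$ charges. The mirror fermions have the
ordinary electric charges $Q_f$, and the scalars are neutral. The gauge
transformation
\begin{equation}
 Z_2^R=\exp\left[3\pi i\,(\tau_R+Q_R)\right]
\end{equation}
acts trivially on all three VEVs. The fields $X_d$, $X_l$, $d'^i$, $e'^i$ and
$W_R^\pm$ are odd. All SM particles and the mirror neutrinos are even. The
lightest odd particle is thus stable, even in the presence of higher-dimensional
operators~\cite{KW}.

\subsection{The interactions of the scalars}

We absorb the gauge couplings into the gauge fields and define
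$A_+=(A_L+A_R)/2$ and $A_D=A_L-A_R$. A field couples to
\begin{equation}
 Q_LA_L+Q_RA_R=(Q_L+Q_R)A_++\tfrac12(Q_L-Q_R)A_D ,
\end{equation}
so $X_\alpha$ couples only to $A_D$, with charge $Q_\alpha$. Parity reverses the
sign of $A_D$ relative to $A_+$. The most general kinetic term is therefore
\begin{equation}
 {\cal L}_{U(1)}=-\frac{1}{4g_+^2}F_+^2-\frac{1}{4g_D^2}F_D^2 .
 \label{eq:kin}
\end{equation}
The hypercharge coupling determines $g_+$, but $g_D$ is free. It is renormalized
multiplicatively, and we take $g_D\ll1$.\footnote{In terms of the coupling $g'$
and the mixing $\epsilon$ of Ref.~\cite{KOOT}, $g_+^2=g'^2/[2(1+\epsilon)]$ and
$g_D^2=2g'^2/(1-\epsilon)$. Our regime is $\epsilon\to-1$ at fixed $g_+$.
Equation~(\ref{eq:kin}) shows that this is an ordinary weak coupling limit.}

The renormalizable potential involving the portals is
\begin{align}
 V_X={}&\sum_\alpha\Big[\hat m_\alpha^2
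 +\hat\lambda_H^\alpha\big(|H_L|^2+|H_R|^2\big)\Big]|X_\alpha|^2
 +\sum_\alpha\frac{\hat\lambda_\alpha}{2}|X_\alpha|^4
 +\sum_{\alpha<\beta}\hat\lambda_{\alpha\beta}|X_\alpha|^2|X_\beta|^2\nonumber\\
 &+\Big(\frac{\mu_1}{2}X_bX_d^2+\mu_2X_bX_lX_d^\dagger
 +\eta_1X_l^\dagger X_d^3+\eta_2X_b^2X_lX_d+{\rm h.c.}\Big).
 \label{eq:V}
\end{align}
The second line lists all solutions of $2n_b-n_d-3n_l=0$ with
$0<\sum_\alpha|n_\alpha|\le4$, where $n_\alpha$ is the net power of $X_\alpha$.
None of them exists without $X_d$. Parity makes their coefficients real.

The terms in the second line break global phase symmetries of the first line,
so they can be small. We set $\eta_{1,2}=0$ and keep small soft terms
$\mu_{1,2}>0$. We take $\hat\lambda_\alpha,\hat\lambda_{\alpha\beta}>0$ and
$|\hat\lambda_H^\alpha|\lesssim|\hat m_\alpha^2|/v_R^2$. The last choice is
justified in Sec.~\ref{sec:nat}. From now on $\hat m_\alpha^2$ includes the
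contribution of the Higgs VEVs.

\subsection{The condition for the symmetry breaking}

Let $\hat m_b^2<0$ and $\hat m_{d,l}^2>0$, and define
$v_X^2=-2\hat m_b^2/\hat\lambda_b$ and $\rho=|X_b|$. We drop the positive
quartic terms in the odd fields and use $2|X_d||X_l|\le|X_d|^2+|X_l|^2$. At
fixed Higgs VEVs this gives
\begin{align}
 V_X+\frac{\hat\lambda_bv_X^4}{8}\ge{}&\frac{\hat\lambda_b}{2}\Big(\rho^2-\frac{v_X^2}{2}\Big)^2
 +\big[\hat m_d^2+\hat\lambda_{bd}\rho^2-(\mu_1+\mu_2)\rho\big]|X_d|^2\nonumber\\
 &+\big[\hat m_l^2+\hat\lambda_{bl}\rho^2-\mu_2\rho\big]|X_l|^2 .
\end{align}
Both square brackets are positive for all $\rho$ if
\begin{equation}
 (\mu_1+\mu_2)^2<4\hat\lambda_{bd}\hat m_d^2,\qquad
 \mu_2^2<4\hat\lambda_{bl}\hat m_l^2 .
 \label{eq:vac}
\end{equation}
The global minimum of $V_X$ is then $\rho=v_X/\sqrt2$, $X_d=X_l=0$.

Write $X_b=(v_X+\phi+iG)/\sqrt2$. The field $G$ becomes the longitudinal mode of
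the canonically normalized boson $A'=A_D/g_D$. The masses are
\begin{equation}
 m_{A'}=\tfrac23g_Dv_X,\quad m_\phi^2=\hat\lambda_bv_X^2,\quad
 m_X^2=\hat m_d^2+\tfrac12\hat\lambda_{bd}v_X^2,\quad
 m_l^2=\hat m_l^2+\tfrac12\hat\lambda_{bl}v_X^2 ,
\end{equation}
where $m_X$ and $m_l$ belong to $X_d$ and $X_l$. We take $m_X<m_l$. The $\mu_1$
term splits $X_d=(S_2+iS_1)/\sqrt2$ into two real scalars,
\begin{equation}
 m^2_{S_2,S_1}=m_X^2\pm\frac{\mu_1v_X}{\sqrt2},\qquad
 \delta\equiv m_{S_2}-m_{S_1}\simeq\frac{\mu_1v_X}{\sqrt2\,m_X}.
\end{equation}
The DM is $S_1$. We neglect its small mixing with $X_l$.

\subsection{The couplings of the light gauge boson}
\label{sec:mix}

Although $g_D$ is free, the coupling of $A'$ to the SM is fixed in terms of it.
The VEV of $H_R$ makes $W_R^3-A_R$ heavy. Below the scale $M$ we can therefore
set $W_R^3=A_R=A_L-A_D$ and $A_+=A_L-A_D/2$. The SM fields couple to $A_L$, the
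mirror fermions to $Q_f(A_L-A_D)$, and the portals to $A_D$. Substituting into
Eq.~(\ref{eq:kin}) and the $SU(2)_R$ kinetic term gives
\begin{equation}
 {\cal L}=-\frac{F_L^2}{4g_Y^2}+\frac{\chi}{2}F_LF_D-\frac{F_D^2}{4g_D^2},\qquad
 \frac1{g_Y^2}=\frac1{g_+^2}+\frac1{g^2},\qquad
 \chi=\frac1{2g_+^2}+\frac1{g^2},
\end{equation}
up to a relative correction of order $g_D^2$ in the last term. By parity, $g$
equals the $SU(2)_L$ coupling at $M$. Hence
\begin{equation}
 \chi(M)=\frac12\Big(\frac1{g_Y^2}+\frac1{g^2}\Big)=\frac{1}{2e^2(M)} .
 \label{eq:sumrule}
\end{equation}

Only the mirror fermions couple to both $A_L$ and $A_D$, so only they
renormalize $\chi$~\cite{Holdom}. At one loop they add $\Delta/4\pi$ to it,
where
\begin{equation}
 \Delta=\frac{2}{3\pi}\sum_{f'}N_cQ_f^2\ln\frac{M}{m_{f'}}
 \simeq\frac{2}{3\pi}\,(22.3+21.3+7.2)=10.8 .
\end{equation}
The three numbers come from the three lines of Eq.~(\ref{eq:masses}). The
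combination $\alpha^{-1}=\alpha_Y^{-1}+\alpha_2^{-1}$ runs as
\begin{equation}
 \alpha^{-1}(M)=\alpha^{-1}(m_Z)-\frac{11}{6\pi}\ln\frac{M}{m_Z}-\Delta .
\end{equation}

Far below $m_Z$, the field $A_L$ is the photon $A$. The shift
$A\to A+e^2\chi A_D$ removes the mixing and produces the interaction
$\varepsilon eA'_\mu J^\mu_{\rm em}$, with
\begin{equation}
 \varepsilon e=\kappa g_D,\qquad
 \kappa=e^2\chi=\frac{\alpha(m_{A'})}{2}
 \Big[\alpha^{-1}(m_Z)-\frac{11}{6\pi}\ln\frac{M}{m_Z}+\Delta\Big].
 \label{eq:kappa}
\end{equation}
We use $\alpha^{-1}(m_Z)=128$ and $\alpha^{-1}(m_{A'})\simeq136$. Then
$\kappa=0.48$ at $v_R=10^9$\,GeV and $\kappa=0.47$ at $v_R=10^{11}$\,GeV.
Changing all mirror masses by a factor of two moves $\kappa$ by 1\,\%.
Eliminating $g_D$, we obtain
\begin{equation}
 \varepsilon=\frac{3\kappa}{2e}\,\frac{m_{A'}}{v_X}\simeq2.3\,\frac{m_{A'}}{v_X}.
 \label{eq:eps}
\end{equation}

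\subsection{Radiative stability of the scalar masses}
\label{sec:nat}

The portals decouple from all other fields when $g_D$, $\lambda_f$ and
$\hat\lambda_H^\alpha$ vanish. At any loop order, a correction to
$\hat m_\alpha^2$ proportional to $v_R^2$ therefore contains at least $g_D^4$,
$\lambda_f^2$ or $\hat\lambda_H^\alpha$.

We extract the leading logarithms from the one-loop potential
${\rm Str}\,{\cal M}^4\ln({\cal M}^2/\Lambda^2)/64\pi^2$~\cite{CW}. We set
$\Lambda=10^{14}$\,GeV, up to which the model is perturbative
(Appendix~\ref{app:rg}). The field $H_R$ has $A_D$ charge $-1/4$, so the $A'$
component of $Z_R$ has magnitude $g_Dv_R/(4m_{Z_R})$. A background $X_\alpha$
thus shifts the heavy masses by
\begin{equation}
 \delta m_{Z_R}^2=2Q_\alpha^2g_D^2|X_\alpha|^2\,\frac{g_D^2v_R^2}{16m_{Z_R}^2},\qquad
 \delta m_{f'_j}^2=(\lambda_f^\dagger\lambda_f)_{jj}|X_\alpha|^2 ,
\end{equation}
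where $f$ is the species coupled to $X_\alpha$. With supertrace weights $3$ and
$-4N_c$ we find
\begin{equation}
 \delta\hat m_\alpha^2=-\frac{3Q_\alpha^2g_D^4v_R^2}{128\pi^2}\ln\frac{\Lambda}{m_{Z_R}}
 +\frac{N_c}{4\pi^2}\sum_j(\lambda_f^\dagger\lambda_f)_{jj}\,m_{f'_j}^2\ln\frac{\Lambda}{m_{f'_j}} .
 \label{eq:dm}
\end{equation}
Above $v_R$ these logarithms are the running of $\hat\lambda_H^\alpha v_R^2/2$.
If each term is smaller than the scalar mass squared, our assumption on
$\hat\lambda_H^\alpha$ is therefore stable as well.

For comparison, unmixed $U(1)_L\times U(1)_R$ kinetic terms correspond to
$g_D=2g_+\sim1$. The first term of Eq.~(\ref{eq:dm}) is then of order
$10^{-2}v_R^2$. A DM particle lighter than $u'$ would need a cancellation of one
part in $10^8$.

We choose instead
\begin{equation}
 g_D=2.3\times10^{-4},\qquad
 (\lambda_f^\dagger\lambda_f)_{jj}=\bar\lambda^2,\qquad
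 \bar\lambda=\frac{1\TeV}{v_R},
 \label{eq:small}
\end{equation}
with no condition on the flavor directions or phases. In the range
(\ref{eq:new}), $\bar\lambda$ lies between $10^{-8}$ and $10^{-6}$. The gauge
term in Eq.~(\ref{eq:dm}) is largest at $v_R=10^{11}$\,GeV, where its magnitude
is $Q_\alpha^2(0.72\TeV)^2$. The Yukawa term is dominated by $t'$. It is at most
$(0.4\TeV)^2$ for $X_b$ and is negligible for $X_{d,l}$.

These statements concern the thresholds at and below $v_R$. We assume that the
neutrino sector does not itself destabilize $v_R$, and we make no claim about
physics above $\Lambda$. The tuning of $v_L\ll v_R$ remains as in
Ref.~\cite{KOOT}.

\section{The strong CP phase}
\label{sec:cp}

Parity forbids the bare $\theta$-term. The potential has real coefficients, and
all three VEVs can be made real by gauge transformations. With rows
$(\overline{q'_R},\overline{q_R})$ and columns $(q'_L,q_L)$, the quark mass
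matrices are
\begin{equation}
 M_u=\frac1{\sqrt2}\begin{pmatrix}Y_uv_R&0\\ \lambda_uv_X&Y_u^\dagger v_L\end{pmatrix},\qquad
 M_d=\frac1{\sqrt2}\begin{pmatrix}Y_dv_R&0\\ 0&Y_d^\dagger v_L\end{pmatrix}.
\end{equation}
Their determinants $(v_Lv_R/2)^3|\det Y_{u,d}|^2$ are positive, so
$\bar\theta=0$ at tree level. For $\lambda_f=0$ the loop corrections are of the
SM type and are negligible~\cite{EG,BCS,DHH}.

The portals contribute first at order $\lambda_f^2$, and at one loop this
contribution vanishes. Consider a loop of a neutral boson. It involves quarks of
one electric charge, so the CKM matrix drops out. Independent rephasings of the
SM and mirror quarks act as
$\lambda^{ij}\to e^{i(a_i-b_j)}\lambda^{ij}$. The only quadratic invariants are
$|\lambda^{ij}|^2$, which are real. For a loop of a charged boson, note that
$Z_2^R$ forbids $W_L$--$W_R$ mixing. Each $W$ then couples to one chirality
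through a matrix $V$, and a diagonal self-energy contains only the real factors
$|V_{ij}|^2$.

We have not calculated the two-loop term. For a conservative estimate we allow
an enhancement by the largest quark mass ratio and omit all small Yukawa and CKM
factors:
\begin{equation}
 |\Delta\bar\theta|\lesssim\frac{y_t}{y_u}\,\frac{\bar\lambda^2}{(16\pi^2)^2}
 \sim5\bar\lambda^2\le5\times10^{-12}.
\end{equation}
This is below the experimental limit for arbitrary portal phases.

The parity solution has its own upper limit on $v_R$. The operator
$|H_R|^2\overline{Q_L}\tilde H_Lu_R/M_*^2$ and its parity image, with a complex
coefficient of order one, give $\Delta\bar\theta\sim v_R^2/(2y_uM_*^2)$. For
$M_*=2.4\times10^{18}$\,GeV and $y_u\simeq4\times10^{-6}$, this requires
$v_R\lesssim10^{11}$\,GeV. The limit relaxes to about $10^{13}$\,GeV if such
operators follow the Yukawa hierarchy~\cite{DHH}. The range (\ref{eq:new}) thus
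extends to the largest scale allowed for generic coefficients.

\section{Phenomenology}
\label{sec:pheno}

We derive general formulas and evaluate them for Eq.~(\ref{eq:small}) together
with
\begin{gather}
 v_X=1.3\TeV,\quad m_X=500\GeV,\quad m_\phi=700\GeV,\quad m_l=1\TeV,\nonumber\\
 \hat\lambda_{bd}=0.24,\quad
 \hat\lambda_d=\hat\lambda_l=\hat\lambda_{bl}=\hat\lambda_{dl}=0.2,\quad
 \delta=0.5\GeV,\quad\mu_2=1\GeV .
 \label{eq:bench}
\end{gather}
These values give $\hat\lambda_b=0.29$, $\mu_1=0.27$\,GeV,
$\hat m_b^2=-(495\GeV)^2$ and $\hat m_d^2=(217\GeV)^2$, so Eq.~(\ref{eq:vac})
holds. Each term of Eq.~(\ref{eq:dm}) is smaller than $|\hat m_b^2|$, $m_X^2$
and $m_l^2$, respectively, throughout the range (\ref{eq:new}). The light gauge
boson has
\begin{equation}
 m_{A'}=0.20\GeV,\qquad\varepsilon=3.6\times10^{-4}.
 \label{eq:benchA}
\end{equation}

\subsection{Dark matter physics}

We assume standard radiation domination from above the TeV scale. The DM freezes
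out at $T_f=m_X/x_f\simeq21$\,GeV, where $x_f\simeq24$. With $g_*\simeq88$, the
Hubble rate is $H_f\simeq5.6\times10^{-16}$\,GeV.

\subsubsection*{(A) Decays of the heavier states}

The relevant two-body widths and their benchmark values are
\begin{align}
 \Gamma(f'_j\to fX_\alpha)&\simeq\frac{(\lambda_f^\dagger\lambda_f)_{jj}}{32\pi}\,m_{f'_j}
 \Big(1-\frac{m_{X_\alpha}^2}{m_{f'_j}^2}\Big)^2\gtrsim2\times10^{-13}\GeV,
 \label{eq:fdecay}\\
 \Gamma(X_l\to X_dG)&=\frac{\mu_2^2}{32\pi m_l}\Big(1-\frac{m_X^2}{m_l^2}\Big)
 \simeq7\times10^{-6}\GeV,\\
 \Gamma(S_2\to S_1A')&=\frac{(\delta^2-m_{A'}^2)^{3/2}}{8\pi v_X^2}\simeq2\times10^{-9}\GeV,\\
 \Gamma(A'\to e^+e^-)&=\tfrac13\alpha\varepsilon^2m_{A'}\simeq6\times10^{-11}\GeV .
\end{align}
The smallest width in Eq.~(\ref{eq:fdecay}) is that of $e'$ at
$v_R=10^{11}$\,GeV. Even there $\Gamma/(2H_f)\simeq180$, so no charged mirror
fermion survives until freeze-out. The scalar $\phi$ decays promptly to $GG$.
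All these states disappear long before nucleosynthesis.

\subsubsection*{(B) Relic density}

Appendix~\ref{app:th} shows that $G$ is in equilibrium with the SM plasma at
$T_f$. Since $m_{A'}\ll m_X$, we compute with $G$ in place of the longitudinal
$A'$. Since $\delta/T_f\simeq0.02$, we treat $X_d$ as a complex scalar during
freeze-out. Coannihilation with $X_l$ or with mirror fermions is exponentially
suppressed.

The contact interaction and $s$-channel $\phi$ exchange give, up to a sign,
\begin{equation}
 {\cal M}(X_dX_d^\dagger\to GG)=\hat\lambda_{bd}\Big(1+\frac{m_\phi^2}{s-m_\phi^2}\Big)
 =\frac{\hat\lambda_{bd}\,s}{s-m_\phi^2}.
 \label{eq:MGG}
\end{equation}
If $m_\phi<m_X$, the $\phi\phi$ channel is also open. It has in addition $t$-
and $u$-channel $X_d$ exchange, and at threshold
\begin{equation}
 {\cal M}(X_dX_d^\dagger\to\phi\phi)=\hat\lambda_{bd}\Big(1+\frac{3m_\phi^2}{4m_X^2-m_\phi^2}
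 -\frac{2\hat\lambda_{bd}v_X^2}{2m_X^2-m_\phi^2}\Big).
\end{equation}
Define $r=m_\phi^2/4m_X^2$ and $z=\hat\lambda_{bd}v_X^2/2m_X^2$. The condition
$\hat m_d^2>0$, which means that there is no cancellation in $m_X^2$, is $z<1$.
The threshold cross section is
\begin{equation}
 \sigma_0=\frac{\hat\lambda_{bd}^2F}{64\pi m_X^2},\qquad
 F=\frac1{(1-r)^2}+\Theta(1-4r)\sqrt{1-4r}\,
 \Big(\frac{1+2r}{1-r}-\frac{2z}{1-2r}\Big)^2 .
 \label{eq:sigma}
\end{equation}

The standard freeze-out approximation~\cite{KT}, accurate to about 10\,\%, gives
for a complex scalar
\begin{equation}
 \Omega h^2\simeq\frac{2.14\times10^9\GeV^{-1}\,x_f}{\sqrt{g_*}\,M_{\rm Pl}\,\zeta\sigma_0},\qquad
 \zeta=x_f\int_{x_f}^\infty\frac{dx}{x^2}\,\frac{\langle\sigma v\rangle}{\sigma_0},
\end{equation}
where $x=m_X/T$ and $M_{\rm Pl}=1.22\times10^{19}$\,GeV. For the $GG$ channel
alone, let $y=s/4m_X^2$ and $w=y^2/(y-r)^2$. The expansion of Ref.~\cite{SWO}
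reads $\langle\sigma v\rangle/\sigma_0=1-3(2-w'/w)/(2x)$, with $w'/w=-2r/(1-r)$
at $y=1$. Therefore
\begin{equation}
 \zeta\simeq1-\frac{3}{2(1-r)x_f}.
\end{equation}
The observed value $\Omega h^2=0.12$~\cite{Planck} requires
$\zeta\sigma_0=3.7\times10^{-9}\GeV^{-2}$, or
\begin{equation}
 \hat\lambda_{bd}\simeq\frac{1}{\sqrt{\zeta F}}\,\frac{m_X}{1.15\TeV}.
 \label{eq:relic}
\end{equation}
The benchmark has $r=0.49$, $F=3.8$ and $\zeta=0.88$, and it satisfies
Eq.~(\ref{eq:relic}).

No mirror mass appears in Eq.~(\ref{eq:relic}). This removes both the upper
limits in Eq.~(\ref{eq:old}) and the need for a compressed spectrum. A special
value of $m_\phi$ is not required either, because $F\ge1$ for all
$m_\phi\le2\sqrt2\,m_X$. Equation~(\ref{eq:relic}) also holds for
$v_R>10^{11}$\,GeV if $\bar\lambda$ is kept at $10^{-8}$, but the scalar masses
must then be tuned.

\subsubsection*{(C) Direct and indirect detection}

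Suppose first that $\delta=0$. By Eq.~(\ref{eq:kappa}), $A'$ exchange would give
a vector coupling to protons of strength
$\kappa g_D^2/(3m_{A'}^2)=3\kappa/(4v_X^2)$. The cross section per nucleon in
xenon would be
\begin{equation}
 \sigma_N\simeq\frac{Z^2}{A^2}\,\frac{m_N^2}{\pi}\Big(\frac{3\kappa}{4v_X^2}\Big)^2
 \simeq8\times10^{-43}\,{\rm cm}^2 .
\end{equation}
The LZ limit at this mass is of order $10^{-47}\,{\rm cm}^2$~\cite{LZ}. In the
two cases of Ref.~\cite{KOOT} the factor $3/4$ becomes $2/3$ or $9/4$, and no
renormalizable term can split the DM. A small $g_D$ with $v_X$ near a TeV is
thus excluded in the two-scalar model. This is the second reason for
introducing $X_d$.

For $\delta\ne0$, single $A'$ exchange only converts $S_1$ into $S_2$. Halo
collisions supply less than 1\,MeV, so this process is closed. Elastic
scattering arises at second order in the potential
$U=Z\kappa g_D^2e^{-m_{A'}R}/(12\pi R)$, where $R$ is the distance to the
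nucleus~\cite{BPR}. Treating the nucleus as a point overestimates the amplitude,
\begin{equation}
 {\cal A}\simeq\frac1\delta\int d^3R\;U^2=\frac{Z^2\kappa^2g_D^4}{72\pi\,m_{A'}\delta},\qquad
 \sigma_N\sim\frac{m_N^2{\cal A}^2}{\pi A^2}\lesssim10^{-58}\,{\rm cm}^2 .
\end{equation}
The other two-$A'$ diagrams are of the same order in $g_D$ and lack the factor
$m_X/\delta$. Higgs and mirror quark exchange are smaller still, since
$\hat\lambda_H^\alpha$ and $\bar\lambda^2$ are at most of order $10^{-12}$.

Today the DM annihilates as $S_1S_1\to A'A'\to2e^+2e^-$, with
$\sigma v=\sigma_0\simeq5\times10^{-26}\,{\rm cm^3/s}$. There is no Sommerfeld
enhancement, because $\phi$ is heavy and $g_D^2m_X\ll m_{A'}$. The Planck bound
is $f_{\rm eff}\,\sigma v/m_X<3.2\times10^{-28}\,{\rm cm^3/(s\,GeV)}$~\cite{Planck},
and it is satisfied even for a deposition efficiency $f_{\rm eff}=1$. The cross
section is also below the Fermi and AMS-02 limits on one-step cascades at this
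mass~\cite{Elor}.

\subsection{Flavor physics}

Every new flavor-changing amplitude among SM fermions contains at least two
portal Yukawa couplings. The limits from $D$--$\overline D$ mixing and
$\mu\to e\gamma$ on such products are of order $10^{-3}$--$10^{-2}$ for mediators
near a TeV~\cite{KOOT}. Here the products are at most
$\bar\lambda^2\le10^{-12}$. The new coupling $\lambda_d$ induces a
$\Delta S=2$ operator with coefficient of order
$\bar\lambda^4/(16\pi^2m_{d'}^2)\lesssim10^{-34}\GeV^{-2}$. The mixing of $u_R$
with $u'_R$ is $\bar\lambda v_X/(\sqrt2m_{u'})\lesssim2\times10^{-7}$, and the
flavor-changing couplings of $A'$ are quadratic in it. None of these effects is
observable, so no alignment is needed.

\subsection{Collider physics}

In the range (\ref{eq:new}) we have $m_{e'}\gtrsim2$\,TeV and
$m_{u'}\gtrsim4$\,TeV, beyond the present reach of the LHC. Smaller $v_R$ would
require a study of displaced mirror fermion decays, which we do not attempt.

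The accessible particle is $A'$. Combining the definition of $z$ with
Eq.~(\ref{eq:relic}) gives
\begin{equation}
 v_X=1.15\TeV\times\sqrt{2z\hat\lambda_{bd}\,\zeta F}.
\end{equation}
Consider the region with no mass cancellation ($z<1$), no large resonant
enhancement ($\zeta F\le4$), and quartic couplings in the perturbative range of
Appendix~\ref{app:rg} ($\hat\lambda_{bd}\le0.35$). There $m_X\lesssim0.8$\,TeV
and $v_X\lesssim1.9$\,TeV. Equation~(\ref{eq:eps}) becomes a lower bound on the
mixing,
\begin{equation}
 \varepsilon\gtrsim1.2\times10^{-3}\;\frac{m_{A'}}{1\GeV}.
 \label{eq:floor}
\end{equation}

Radiative stability at $v_R\ge10^9$\,GeV limits $g_D$ to a few times $10^{-3}$,
and hence $m_{A'}$ to a few GeV. BaBar excludes $\varepsilon\gtrsim10^{-3}$ for
masses of $0.02$--$10.2$\,GeV, apart from narrow windows at hadronic
resonances~\cite{BaBar}. Outside those windows, Eq.~(\ref{eq:floor}) requires
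$m_{A'}\lesssim0.8$\,GeV. The dark photon has no invisible decay of any
importance.

The point (\ref{eq:benchA}) is allowed. It lies below the BaBar limit, below the
mass threshold of the LHCb dimuon search~\cite{LHCb}, and above the couplings
excluded by FASER~\cite{FASER} and by beam dumps~\cite{CE}. The model can be
tested by extending $A'\to e^+e^-$ searches into this gap.

\section{Neutrino sector}
\label{sec:nu}

We adopt the Dirac neutrino scenario of Ref.~\cite{KOOT}, in which the three
$\nu'_R$ pair with the SM neutrinos. They are neutral under both light Abelian
fields, so $A'$ does not keep them in equilibrium. If they were once thermal,
they contribute
\begin{equation}
 \Delta N_{\rm eff}=3\left[\frac{10.75}{g_{*s}(T_{\rm dec})}\right]^{4/3},
\end{equation}
where $g_{*s}$ counts the rest of the plasma at their decoupling. KOOT used the
SM value $106.75$ and obtained $0.14$. This now exceeds the 95\,\% limit
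$\Delta N_{\rm eff}<0.107$~\cite{GH}.

The light mirror fermions must be counted as well. The $\nu'_R$ interaction rate
is the rate of an SM neutrino in the MeV plasma, proportional to $T^5$,
multiplied by $k(v_L/v_R)^4$. Here $k\sim10$ accounts for the additional
targets. The Hubble rate has an extra factor $\sqrt{g_*/10.75}\simeq3.7$.
Scaling from the SM decoupling temperature of 2\,MeV, and allowing $k$ up to 30,
we obtain
\begin{equation}
 T_{\rm dec}\simeq2\,{\rm MeV}\,\Big(\frac{3.7}{k}\Big)^{1/3}\Big(\frac{v_R}{v_L}\Big)^{4/3}
 \gtrsim6\times10^{-4}\,v_R\qquad(v_R\ge10^9\GeV).
\end{equation}
By Eq.~(\ref{eq:masses}), the species $e'$, $\mu'$, $u'$, $d'$ and $s'$ are then
relativistic. Their gauge interactions later transfer their entropy to the SM
plasma. Hence
\begin{equation}
 g_{*s}\gtrsim106.75+2\times3.5+3\times10.5\simeq145,\qquad
 \Delta N_{\rm eff}\lesssim0.093 .
\end{equation}
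Heavier mirror fermions, or reheating below $T_{\rm dec}$, lower the result
further. The Dirac scenario is therefore compatible with the limit of
Ref.~\cite{GH}.

\section{Summary}
\label{sec:summary}

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline\hline
 & Ref.~\cite{KOOT} & This work\\ \hline
Portal scalars & 2 & 3\\
$v_R$ [GeV] & $(0.7\text{--}4)\times10^8$ & $10^9$--$10^{11}$\\
$m_{u'}$ [TeV] & 0.6--3 & 4--400\\
DM--mirror fermion degeneracy & 1--10\,\% & not needed\\
Portal flavor structure & aligned & arbitrary\\
Mirror loops in the DM mass & not controlled & smaller than $m_X^2$\\
$\Delta N_{\rm eff}$ (Dirac neutrinos) & $0.14$ & $\lesssim0.09$\\ \hline\hline
\end{tabular}
\caption{Comparison with the two-scalar model.}
\label{tab:cmp}
\end{table}

A portal scalar of the mirror parity model can be a gauge-stabilized thermal
WIMP far above the parity breaking scales previously allowed. This requires one
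portal for each species of right-handed charged fermion and a small coupling for
the parity-odd $U(1)$. Table~\ref{tab:cmp} compares the outcome with that of
Ref.~\cite{KOOT}. The relic density no longer bounds $v_R$. The scalar masses
are stable against mirror loops up to $v_R\simeq10^{11}$\,GeV, where generic
Planck-suppressed operators already limit the parity solution.

The construction uses small values of $g_D$, $\lambda_f$ and
$\hat\lambda_H^\alpha$. They are radiatively stable, but we have not explained
their origin. The two-loop contribution to $\bar\theta$ and the elastic
scattering rate are estimates, and both lie well below the limits.

The main prediction is a sub-GeV dark photon with
$\varepsilon\simeq2.3\,m_{A'}/v_X$. The coefficient follows from parity and
changes by only 2\,\% over the range (\ref{eq:new}). A measurement of
$\varepsilon$ and $m_{A'}$ would determine $v_X$ and test the bound
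$v_X\lesssim2$\,TeV implied by the relic density.

\appendix

\section{RG equations}
\label{app:rg}

Neglecting $g_D$, $\lambda_f$ and $\hat\lambda_H^\alpha$, the quartic couplings
obey, with $t=\ln\mu$,
\begin{align}
 16\pi^2\frac{d\hat\lambda_\alpha}{dt}&=10\hat\lambda_\alpha^2
 +2\sum_{\beta\ne\alpha}\hat\lambda_{\alpha\beta}^2,\\
 16\pi^2\frac{d\hat\lambda_{\alpha\beta}}{dt}&=4\hat\lambda_{\alpha\beta}
 (\hat\lambda_\alpha+\hat\lambda_\beta+\hat\lambda_{\alpha\beta})
 +2\hat\lambda_{\alpha\gamma}\hat\lambda_{\beta\gamma},
\end{align}
where $\gamma$ is the third index. Positive couplings stay positive. If $\ell$
is the largest coupling, both right-hand sides are at most $14\ell^2$. With
$\ln(\Lambda/m_X)=26$, it follows that
\begin{equation}
 \ell(\Lambda)\le\frac{\ell(m_X)}{1-2.3\,\ell(m_X)} .
\end{equation}
This gives $0.9$ for the benchmark and $1.8$ for $\ell(m_X)=0.35$.

The portals are neutral under $A_+$. Section~\ref{sec:mix} gives
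\begin{equation}
 \alpha_+^{-1}(M)=\alpha_Y^{-1}(M)-\alpha_2^{-1}(M)
 \simeq68.8-\frac5\pi\ln\frac{M}{m_Z}-\Delta ,
\end{equation}
which falls from 34 to 27 over the range (\ref{eq:new}). Above $M$,
$d\alpha_+^{-1}/dt=-41/(6\pi)$. Thus $\alpha_+^{-1}(\Lambda)>6$, and the Landau
pole is at $(2$--$7)\times10^{15}$\,GeV. It comes from the SM and mirror fields
alone, so the two-scalar model has such a pole too.

\section{Thermal contact with the SM plasma}
\label{app:th}

At $T_f$ the photon plasma mass exceeds $m_{A'}$, which suppresses the mixing of
the transverse modes. The longitudinal mode is not screened at energies
$\omega\gg eT$~\cite{APP}. We bound its absorption rate from below, at leading
order in $\alpha_s$, using only the process
$A'(k)\,g(p)\to q(p_1)\bar q(p_2)$.

In the center-of-mass frame, the longitudinal polarization vector is
$k^\mu/m_{A'}-m_{A'}p^\mu/(k\cdot p)$. The first term drops out by current
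conservation. For massless quarks and gluon polarization $\epsilon_g$, the two
diagrams give, apart from couplings and a phase,
\begin{equation}
 p_\mu{\cal M}^\mu=\Big(\frac{p_2\cdot\epsilon_g}{p_2\cdot p}
 -\frac{p_1\cdot\epsilon_g}{p_1\cdot p}\Big)\,\bar u(p_1)\,\gamma^\mu p_\mu\,v(p_2),\qquad
 \sum_{\rm spins}|p_\mu{\cal M}^\mu|^2=8s .
\end{equation}
Averaging over the gluon spin and color, we find
\begin{equation}
 \sigma_L=\frac{C\,m_{A'}^2}{s^2},\qquad
 C=8\pi\alpha\alpha_s\varepsilon^2\sum_qQ_q^2\simeq0.028\,\varepsilon^2 ,
\end{equation}
for five flavors and $\alpha_s=0.12$. This agrees with the gluon term of the
structure function $F_L$~\cite{AM}.

Take $\omega\ge3T$. We keep only gluons with $p>T$ and $c<0$, where $c$ is the
cosine of the collision angle and $s=2\omega p(1-c)$. The product of the two
Pauli factors is then at least $0.49$. The relaxation rate is the absorption
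rate times $1-e^{-\omega/T}\ge0.95$. The state that is longitudinal in the
plasma frame has a small transverse admixture in the center-of-mass frame, which
only adds to the angle-integrated cross section. Counting 16 gluon states,
\begin{equation}
 \Gamma(\omega)\ge0.46\,\frac{Cm_{A'}^2}{\pi^2\omega^2}
 \int_T^\infty\frac{dp}{e^{p/T}-1}\int_{-1}^0\frac{dc}{1-c}
 \simeq4\times10^{-4}\,\frac{\varepsilon^2m_{A'}^2T}{\omega^2}.
\end{equation}
For Eq.~(\ref{eq:benchA}) and a typical energy $\omega=3T$, this gives
\begin{equation}
 \Gamma/H\gtrsim20\,(T_f/T)^3 .
\end{equation}
Scattering on quarks and leptons, and resonant conversion of plasmons, add to
the rate. The ratio scales as $g_D^4$, so Eq.~(\ref{eq:relic}) would have to be
modified for much smaller $g_D$.

Interactions within the scalar sector are much faster. Exchange of $\phi$ gives
${\cal M}(GG\to GG)=(s^2+t^2+u^2)/(m_\phi^2v_X^2)$. The corresponding rate is
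about $10^2\,T^9/(m_\phi v_X)^4$, or $10^{-10}$\,GeV at $T_f$. Crossing
Eq.~(\ref{eq:MGG}) gives a momentum exchange rate of the same order for
$X_dG\to X_dG$. The scalars therefore have thermal spectra. Emission and
absorption of single $G$ quanta set their temperature to that of the SM and the
chemical potential of $G$ to zero, as assumed in Sec.~\ref{sec:pheno}.

\end{document}
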